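# The CAR algebra has no nonzero compatible C\*-discretization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and Reyes proved that a functor extending $C(X)\mapsto\ell^\infty(X)$ to all C\*-algebras must annihilate $B(H)$ if it takes values in AW\*-algebras. They asked whether an injective extension exists with values in C\*-algebras. We show that it does not. Every C\*-valued extension annihilates the CAR algebra, all $\mathcal Z$-stable algebras and all $\mathrm{II}_1$ factors, and has nonzero kernel on some separable type I algebra. The algebra $B(H)$ is annihilated even by extensions with values in arbitrary rings. For von Neumann algebras we compute the kernel of the universal C\*-valued extension.

## 1. Introduction

We work in ZFC. Algebras, subalgebras and homomorphisms are unital unless otherwise indicated.

Following Heunen and Reyes [HR], a **compatible discretization** of a C\*-algebra $A$ in a ring $M$ consists of a ring homomorphism $\phi\colon A\to M$ and, for each commutative C\*-subalgebra $C\subseteq A$, a ring homomorphism
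$$\phi_C\colon \ell^\infty(\operatorname{Spec}C)\to M$$
extending $\phi|_C$. We require $\phi_C(f)=\phi_D(f\circ r)$ whenever $C\subseteq D$, where $r\colon\operatorname{Spec}D\to\operatorname{Spec}C$ is restriction.

It is a **C\*-discretization** if $M$ is a C\*-algebra and all these maps are $*$-homomorphisms. It is **faithful** if $\phi$ and the members $\phi_C$ of this compatible family are injective.

A **functorial discretization** is a functor on C\*-algebras, with a natural map from the identity functor, that restricts to $C(X)\subseteq\ell^\infty(X)$ on commutative algebras. It gives a compatible discretization of every $A$. There is a functorial C\*-discretization $\eta_A\colon A\to F(A)$ through which every compatible C\*-discretization factors [HR, Theorem 2.5].

### Previous results

Heunen and Reyes proved the following.

* Residually finite-dimensional algebras have injective compatible C\*-discretizations. Subhomogeneous algebras and $\mathbb C1+K(H)$ have faithful ones [HR, Theorem 3.5, Example 3.7].
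* Let $A=B(H)$ with $H$ infinite-dimensional, or more generally let $A$ have a "relatively diffuse" pair of commutative subalgebras. If $M$ is an AW\*-algebra and the $\phi_C$ preserve suprema of projections, then $M=0$. There is an analogue for topological rings [HR, Corollaries 4.8 and 4.11].
* For general rings $M$, the images of certain minimal projections are orthogonal [HR, Corollary 4.10].

Their vanishing theorems do not need compatibility, but they depend on preservation of infinite sums. Without either hypothesis there is no obstruction [HR, Proposition 2.3]. They therefore asked:

> **Question** [HR, Question 2.6]. Does every C\*-algebra have an injective or faithful compatible C\*-discretization?

Kornell [Ko] constructed an extension of $C(X)\mapsto\ell^\infty(X)$, for metrizable $X$, in a model of set theory where the axiom of choice fails. I know of no previous answer in ZFC.

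### New results

Write $\mathbb M_k$ for the $k\times k$ matrices, $\mathbb M_{2^\infty}$ for the CAR algebra and $\mathcal Z$ for the Jiang–Su algebra.

**Theorem A.** *Let $\phi\colon A\to M$ be a compatible C\*-discretization.*

1. *We have $\phi\circ\psi=0$ for every (nonunital) $*$-homomorphism $\psi\colon C_0((0,1],\mathbb M_{2^\infty})\to A$.*
2. *If $A$ contains a unital copy of $\mathbb M_{2^\infty}$ or of $\mathcal Z$, then $M=0$.*
3. *If $\phi$ is faithful, then $A$ is a type I C\*-algebra.*

**Corollary B.**

1. *If $A$ is $\mathcal Z$-stable or properly infinite, then $F(A)=0$.*
2. *If $A$ has real rank zero, then $F(A)\neq0$ if and only if $A$ has a nonzero finite-dimensional representation.*
3. *If $A$ is a von Neumann algebra with finite type I summand $zA$, then $\ker\eta_A=(1-z)A$. Moreover, $A$ has a faithful compatible C\*-discretization if and only if it is subhomogeneous.*

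So both forms of the question have a negative answer. For von Neumann algebras, the sufficient conditions of [HR, Theorem 3.5] are also necessary.

The next theorem removes every hypothesis on the target from the functorial no-go theorem of [HR].

**Theorem C.** *If $H$ is infinite-dimensional and $B(H)$ has a compatible discretization in a ring $M$, then $M=0$. The same holds for any C\*-algebra receiving a unital $*$-homomorphism from $B(H)$.*

Finally, the converse of Theorem A(3) fails.

**Theorem D.** *There is a separable type I C\*-algebra with no injective compatible C\*-discretization.*

### Method

In Section 3 we construct systems of linear equations over $\mathbb F_2$, all modelled on one finite graph, whose product has a paradoxical decomposition in the spirit of Hausdorff and Banach–Tarski. In Section 4 we show that each system has a finite-dimensional operator solution. The tensor product of these solutions places the paradox inside the CAR algebra. Theorems C and D do not use Section 4.

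Section 4 uses a version of the solution groups of Cleve, Liu and Slofstra [CLS]. Slofstra and Zhang [SZ] obtained possibly infinite-dimensional solutions for systems of large girth, and suggested that complexes of groups could be used for this. We need finite-dimensional solutions, which we obtain from Wise's hierarchy theorem. The use of $\mathbb Z/2$-covers to produce sparse cuts is borrowed from [Wi, AGS].

## 2. Preliminaries

Fix a compatible discretization $\phi\colon A\to M$. Let $\theta\colon C(X)\to A$ be a $*$-homomorphism with image $C$. Identify $\operatorname{Spec}C$ with a closed subset of $X$, and set
$$\widehat\theta(f)=\phi_C(f|_{\operatorname{Spec}C}),\qquad f\in\ell^\infty(X).$$
This homomorphism extends $\phi\circ\theta$. For a continuous map $q$, write $q^*f=f\circ q$.

**Lemma 2.1.**

1. *If $q\colon X\to Y$ is continuous, then $\widehat{\theta\circ q^*}(f)=\widehat\theta(f\circ q)$ for all $f\in\ell^\infty(Y)$.*
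2. *If $s=s^*\in A$ commutes with the image of $\theta$, then $\phi(s)$ commutes with the image of $\widehat\theta$.*
3. *If $\psi\colon B\to A$ is a $*$-homomorphism, then $\phi\circ\psi$, with the maps $\widehat{\psi|_C}$, is a compatible discretization of $B$.*

*Proof.* Part 1 is compatibility for the inclusion $\theta(q^*C(Y))\subseteq\theta(C(X))$. For part 2, put $D=C^*(C,s)$. Both $\phi(s)$ and the image of $\widehat\theta$ lie in the image of $\phi_D$, which is commutative. Part 3 follows from part 1. ∎

We call the discretization in part 3 the *pullback* of $\phi$.

## 3. A paradoxical system

### The graph

Write $N(\cdot)$ for the set of neighbours of a vertex or of a set of vertices.

**Lemma 3.1.** *There is a nonempty finite bipartite graph $\mathcal G$, with vertex classes $V$ and $E$, such that:*

1. *vertices in $V$ have degree $10$, and vertices in $E$ have degree $3$;*
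2. *the girth is at least $14$;*
3. *every $E'\subseteq E$ with $|E'|\ge2$ has a partition into nonempty sets $E_0,E_1$ such that distinct vertices of $N(E_0)\cap N(E_1)$ are at distance at least $14$.*

*Proof.* Since free groups are residually finite, $K_{3,10}$ has a finite cover $\mathcal G_0$ of girth at least $14$. Let $R$ be its edge set. The vertices of $\mathcal G$ are the pairs $(x,\epsilon)$ with $x$ a vertex of $\mathcal G_0$ and $\epsilon\in\mathbb F_2^R$. For each edge $a=xy$ of $\mathcal G_0$, join $(x,\epsilon)$ to $(y,\epsilon+\delta_a)$.

This is a cover of $\mathcal G_0$, so parts 1 and 2 hold. A shortest path between distinct vertices of one fibre projects to a closed walk without backtracking. Its length is therefore at least $14$.

Suppose two elements of $E'$ differ in the coordinate $\epsilon(a)$. Partition $E'$ according to that coordinate. A vertex of $N(E_0)\cap N(E_1)$ then meets an edge lying over $a$, so it lies over the endpoint of $a$ of degree $10$. Thus $N(E_0)\cap N(E_1)$ is contained in one fibre.

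Otherwise all elements of $E'$ have the same $\epsilon$. The neighbours of any vertex have distinct second coordinates, so no two elements of $E'$ have a common neighbour. Any partition then works. ∎

Fix this graph. We think of $v\in V$ as a variable and of $e\in E$ as an equation. Counting edges gives
$$|E|=\tfrac{10}{3}|V|>3|V|. \tag{1}$$

### Systems and labellings

A **system** consists of sets $X_v$ for $v\in V$ and subsets $X_e\subseteq\prod_{v\in N(e)}X_v$ for $e\in E$. Write $\pi_{ev}$ for the coordinate projections.

Subsets $Y_v\subseteq X_v$ determine a **restriction** of the system, with $Y_e=X_e\cap\prod_{v\in N(e)}Y_v$. Its *size* is $\sum_v|Y_v|$.

A **labelling** is a family of subsets $S_{ve}\subseteq X_v$, one for each edge $ve$, such that:

* **(L1)** each point of $X_v$ belongs to at most three of the ten sets $S_{ve}$;
* **(L2)** $X_e=\bigcup_{v\in N(e)}\pi_{ev}^{-1}(S_{ve})$ for each $e$.

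A labelling is paradoxical in the following sense.

**Lemma 3.2.** *Suppose a system has a labelling. Let $M$ be a C\*-algebra, let $z\in M$, and let $\mu_x\colon\ell^\infty(X_x)\to M$, for $x\in V\cup E$, be positive linear maps with*
$$\mu_x(1)=z,\qquad \mu_v(f)=\mu_e(f\circ\pi_{ev}).$$
*Then $z=0$.*

*Proof.* By (L2) and then (L1),
$$|E|\,z\le\sum_{e\in E}\sum_{v\in N(e)}\mu_e(1_{S_{ve}}\circ\pi_{ev})=\sum_{v\in V}\mu_v\Big(\sum_{e\in N(v)}1_{S_{ve}}\Big)\le3|V|\,z .$$
Since $z\geq0$, inequality (1) gives $z=0$. ∎

Call a system **affine** if every $X_v$ equals $W=\mathbb F_2^m$, for one $m\ge1$, and
$$X_e=\Big\{(y_v)\in W^{N(e)}:\ \sum_{v\in N(e)}\alpha_{ev}y_v=\kappa_e\Big\}$$
with $\alpha_{ev}\in GL(W)$ and $\kappa_e\in W$. In an affine system, any two of the three coordinates give a bijection $X_e\to W^2$.

**Lemma 3.3.** *For each $n\geq 1$ there is an affine system all of whose restrictions of size at most $n$ have labellings.*

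*Proof.* We use the first moment method. Choose all matrices $\alpha_{ev}\in\operatorname{End}(W)$ and vectors $\kappa_e\in W$ independently and uniformly, and put
$$\Phi_e(y)=\kappa_e+\sum_{v\in N(e)}\alpha_{ev}y_v.$$
Since $\prod_{j\ge1}(1-2^{-j})>1/4$, all the matrices are invertible with probability at least $4^{-3|E|}$, for every $m$.

A *pattern* consists of sets $Y_v\subseteq W$ and $T_e\subseteq\prod_{v\in N(e)}Y_v$ such that

* $1\le\sum_v|Y_v|\le n$, and
* each point of each $Y_v$ lies in $\pi_{ev}(T_e)$ for at least four $e\in N(v)$.

The pattern *occurs* if $\Phi_e$ vanishes on $T_e$ for every $e$.

Let $\operatorname{rk}T$ be the largest number of affinely independent points in $T$. Given a pattern, choose maximal affinely independent subsets $B_v\subseteq Y_v$ and put $r=\sum_v|B_v|$. Then $1\le r\le n$. For every edge,
$$\operatorname{rk}T_e\ge\operatorname{rk}\pi_{ev}(T_e)\ge|B_v\cap\pi_{ev}(T_e)|.$$
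Summing over edges gives $3\sum_e\operatorname{rk}T_e\ge4r$. A uniformly random affine map takes independent uniform values at affinely independent points. Hence the pattern occurs with probability at most $2^{-4mr/3}$.

For given $r$, there are at most $(|V|2^m)^r$ choices of $(B_v)$. Each $Y_v$ lies in the affine span of $B_v$, which has at most $2^n$ points. Each $T_e$ lies in a set of at most $n^3$ points. So there are at most $c\,2^{mr}$ patterns with this $r$, where $c$ is independent of $m$. The probability that some pattern occurs is therefore at most
$$c\sum_{r=1}^n2^{-mr/3},$$
which tends to $0$ as $m\to\infty$. For large $m$ we obtain an affine system in which no pattern occurs.

We label its restrictions $(Y_x)$ of size at most $n$ by induction on size. The empty restriction is trivially labelled. For a nonempty one, the sets $Y_v$ and $T_e=Y_e$ cannot form a pattern. So some point $y$ of some $Y_v$ lies in $\pi_{ev}(Y_e)$ for at most three $e$. Delete $y$ from $Y_v$, label the smaller restriction, and then add $y$ to $S_{ve}$ for those $e$. ∎

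For each $n$, fix a system $(X_x^{(n)})$ as in Lemma 3.3. Define the **product system** by
$$\mathbf X_x=\prod_{n\ge1}X_x^{(n)},\qquad x\in V\cup E.$$
These are compact metrizable spaces, and the projections $\pi_{ev}$ are continuous.

**Proposition 3.4.** *The product system has a labelling.*

*Proof.* A labelling assigns to each point of each $\mathbf X_v$ a subset of $N(v)$ with at most three elements. Condition (L2) is a family of constraints, each involving three points. By Tychonoff's theorem it suffices to satisfy any finitely many of them.

Finitely many constraints involve at most $n$ points, for some $n$. The $n$-th coordinates of these points determine a restriction of $(X_x^{(n)})$ of size at most $n$. Label that restriction, and give each of our points the label of its $n$-th coordinate. This satisfies the given constraints. ∎

## 4. Finite-dimensional solutions

For an affine system or the product system, a **solution** in a C\*-algebra $A$ is a family of $*$-homomorphisms $\theta_x\colon C(X_x)\to A$ with $\theta_v=\theta_e\circ\pi_{ev}^*$ for every edge.

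**Proposition 4.1.** *Every affine system on $\mathcal G$ has a solution in $\mathbb M_{2^k}$ for some $k\ge1$.*

We use two published theorems. Recall that a *simple complex of groups* assigns a group to each simplex of a simplicial complex, together with commuting injections from the group of each simplex into the groups of its faces.

**Developability** [BH, Theorem II.12.28, with the link condition II.5.2 and II.5.6]. *Let $L$ be a finite simply connected simplicial complex made of hyperbolic triangles. Suppose $L$ carries a simple complex of finite groups with colimit $G$. Assume that, in the local development at each vertex, the link of that vertex has no embedded loop of length less than $2\pi$. Then the local groups embed in $G$. Moreover, $G$ acts on a CAT($-1$) complex with strict fundamental domain $L$ and with the prescribed stabilizers and links.*

This action is proper and cocompact, so $G$ is hyperbolic.

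**Wise's hierarchy theorem** [Wi, Theorem 13.3]; see also [AGM, Theorem 10.2]. *Let $G=G_0*_{C}G_1$ be a hyperbolic group, possibly with torsion. If $C$ is quasiconvex in $G$ and $G_0,G_1$ are hyperbolic and virtually compact special, then $G$ is virtually compact special.*

Finite groups are virtually compact special, and virtually compact special groups are residually finite [HW]. We need nothing else about this class.

*Proof of Proposition 4.1.* For each vertex $x$, let $G_x$ be the finite abelian group of functions $(-1)^\ell$, where $\ell\colon X_x\to\mathbb F_2$ is affine. Write $J$ for the constant function $-1$.

The maps $\pi_{ev}^*$ embed $G_v$ in $G_e$. Since any two coordinates identify $X_e$ with $W^2$, inside $G_e$ we have
$$G_v\cap G_{v'}=\langle J\rangle\qquad\text{for distinct }v,v'\in N(e). \tag{2}$$

For nonempty $E'\subseteq E$, let $\mathcal H$ be the subgraph formed by the edges meeting $E'$. Let $G(E')$ be the colimit of the inclusions $\langle J\rangle\to G_v\to G_e$, taken over the edges $ve$ of $\mathcal H$ with one common copy of $\langle J\rangle$.

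**Step 1: $G(E')$ is hyperbolic, and its vertex groups embed in it.**

Let $L$ be the cone over $\mathcal H$ with apex $o$. Assign groups as follows:

* $G_e$ to the vertex $e$;
* $G_v$ to the vertex $v$ and to each edge $ve$;
* $\langle J\rangle$ to every simplex containing $o$.

This is a simple complex of groups with colimit $G(E')$. Make each triangle $ove$ hyperbolic, with angles $\pi/7$, $\pi/2$ and $\pi/3$ at $o$, $v$ and $e$ respectively. We check the three kinds of link.

At $o$, the link is $\mathcal H$. It has girth at least $14$ and edge length $\pi/7$.

At $v$, the link is the complete bipartite graph between $G_v/\langle J\rangle$ and $N(v)\cap E'$. It has girth at least $4$ and edge length $\pi/2$.

At $e$, the link is the bipartite inclusion graph between $G_e/\langle J\rangle$ and $\bigsqcup_{v\in N(e)}G_e/G_v$. A $4$-cycle would put two distinct cosets of $\langle J\rangle$ inside both a coset of $G_v$ and a coset of $G_{v'}$, with $v\ne v'$. This contradicts (2). So the link has girth at least $6$, and its edge length is $\pi/3$.

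Thus every embedded loop has length at least $2\pi$, and the developability theorem applies. Let $\Delta$ be the resulting CAT($-1$) complex.

**Step 2: well-separated variables generate a quasiconvex amalgam.**

Let $U\subseteq N(E')$ consist of vertices at pairwise distance at least $14$. Let $G_U$ be the free product of the groups $G_u$, $u\in U$, amalgamated over $\langle J\rangle$. If $U$ is empty, put $G_U=\langle J\rangle$. We claim that $G_U\to G(E')$ is injective with quasiconvex image.

The group $G_U$ is the fundamental group of the star of groups formed by $o$ and the edges $ou$, $u\in U$. Let $\mathcal T$ be its Bass–Serre tree, with edge lengths taken from $L$. The inclusion of the star extends to an equivariant map $\mathcal T\to\Delta$.

Distinct edges of $\mathcal T$ at $o$ map to directions at distance at least $14\cdot\pi/7$ in the link. The edges of $\mathcal T$ at $u$ are indexed by $G_u/\langle J\rangle$. They map to distinct vertices on one side of the bipartite link at $u$, and these are at distance at least $2\cdot\pi/2$.

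All these distances are at least $\pi$, so geodesics in $\mathcal T$ map to local geodesics in $\Delta$. Local geodesics in a CAT($-1$) space are geodesics. Hence $\mathcal T\to\Delta$ is an isometric embedding with convex image.

An element of the kernel of $G_U\to G(E')$ therefore fixes $o\in\mathcal T$. It lies in $\langle J\rangle$, so it is trivial by Step 1. Finally, $G_U$ acts cocompactly on a convex subset of $\Delta$, so it is quasiconvex in $G(E')$.

**Step 3: $G(E)$ is residually finite.**

We show by induction on $|E'|$ that $G(E')$ is virtually compact special. If $E'=\{e\}$, then $G(E')=G_e$ is finite.

Otherwise take the partition $E'=E_0\sqcup E_1$ from Lemma 3.1, and put $U=N(E_0)\cap N(E_1)$. The two corresponding subgraphs cover $\mathcal H$ and intersect exactly in $U$. Hence
$$G(E')=G(E_0)*_{G_U}G(E_1).$$
The maps $G_U\to G(E_i)$ are injective, because their composites into $G(E')$ are injective by Step 2. Steps 1 and 2 and Wise's theorem complete the induction.

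**Step 4: the solution.**

By Steps 1 and 3, there is a finite quotient $Q$ of $G(E)$ in which $J\ne1$. The element $J$ is central, since it commutes with every $G_x$.

Consider the dimensions of the nonzero finite-dimensional unitary representations of $Q$ that send $J$ to $-1$. They form an additive semigroup. Let $p$ be an odd prime and $P$ a Sylow $p$-subgroup of $Q$, possibly trivial. Inducing the sign character of $\langle J\rangle\times P$ gives such a representation of dimension $|Q|/(2|P|)$, which is prime to $p$.

The greatest common divisor of the semigroup is thus a power of $2$, so the semigroup contains $2^k$ for all large $k$. Choose a corresponding representation $\rho\colon G(E)\to U(2^k)$ with $\rho(J)=-1$ and $k\geq1$.

Fourier analysis on the affine space $X_x$ identifies $C(X_x)$ with $\mathbb C[G_x]/(1+J)$. So $\rho|_{G_x}$ extends to a $*$-homomorphism $\theta_x\colon C(X_x)\to\mathbb M_{2^k}$. The identity $\theta_v=\theta_e\circ\pi_{ev}^*$ holds on $G_v$, which spans $C(X_v)$. ∎

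## 5. Proofs of Theorem A and Corollary B

Choose a solution $(\theta_x^{(n)})$ of $(X_x^{(n)})$ in $\mathbb M_{2^{k_n}}$ for every $n$. Then
$$\theta_x=\bigotimes_n\theta_x^{(n)}\colon\ C(\mathbf X_x)\longrightarrow\bigotimes_n\mathbb M_{2^{k_n}}=\mathbb M_{2^\infty}$$
is a solution of the product system.

This already answers the question of Heunen and Reyes. Given a compatible C\*-discretization $\mathbb M_{2^\infty}\to M$, Lemma 2.1(1) and Proposition 3.4 let us apply Lemma 3.2 with $\mu_x=\widehat{\theta_x}$ and $z=1_M$. Hence $M=0$.

To obtain the full theorem we localize this argument. Let $A_n\subseteq\mathbb M_{2^\infty}$ be the product of the first $n$ tensor factors, with $A_0=\mathbb C1$. Define
$$B_{\rm cone}=\{f\in C([0,1],\mathbb M_{2^\infty}):f(0)\in\mathbb C1\},$$
$$B_{\rm tel}=\{f\in C([0,1],\mathbb M_{2^\infty}):f(t)\in A_n\text{ whenever }n\geq0\text{ and }t\le\tfrac n{n+1}\}.$$
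Both algebras contain the scalar functions $C[0,1]$. Let $h$ be the scalar function $h(t)=t$.

**Lemma 5.1.** *Let $(B,\Omega)$ be $(B_{\rm cone},(0,1])$ or $(B_{\rm tel},\{1\})$. Every compatible C\*-discretization $\phi$ of $B$ satisfies $\phi_{C[0,1]}(1_\Omega)=0$.*

*Proof.* Put $D_x=\theta_x(C(\mathbf X_x))$, with spectrum $Y_x\subseteq\mathbf X_x$, and let
$$C_x=\{f\in B:f(t)\in D_x\text{ for all }t\}.$$
These algebras are commutative, and $C[0,1]\subseteq C_v\subseteq C_e$ for every edge.

For $t\in\Omega$, evaluation at $t$ maps $C_x$ onto $D_x$. For $B_{\rm cone}$ this is clear. For $B_{\rm tel}$, the range contains every $D_x\cap A_n$, and the union of these is dense in $D_x$. In both cases the kernel is the closed ideal generated by the scalar functions vanishing at $t$.

The part of $\operatorname{Spec}C_x$ lying over $\Omega$ is therefore the set $\Omega\times Y_x$. The restriction map $\operatorname{Spec}C_e\to\operatorname{Spec}C_v$ commutes with the projections to $[0,1]$, and over $\Omega$ it equals $\mathrm{id}\times\pi_{ev}$.

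For $f\in\ell^\infty(\mathbf X_x)$, define $\tilde f$ on $\operatorname{Spec}C_x$ by $\tilde f(t,y)=f(y)$ on $\Omega\times Y_x$ and $\tilde f=0$ elsewhere. By compatibility, the maps $\mu_x(f)=\phi_{C_x}(\tilde f)$ satisfy the hypotheses of Lemma 3.2 with $z=\phi_{C[0,1]}(1_\Omega)$. ∎

**Proof of Theorem A.**

(1) Extend $\psi$ to a unital map $B_{\rm cone}\to A$, and apply Lemma 5.1 to the pullback of $\phi$. Since $h=h\cdot1_{(0,1]}$, we get $\phi(\psi(h))=0$. The closed ideal generated by $h$ is $C_0((0,1],\mathbb M_{2^\infty})$, so $\phi\circ\psi$ vanishes on it.

(2) The CAR case follows from (1), by evaluating at $t=1$. By [RW, Proposition 3.3], $\mathcal Z$ contains the algebra
$$\{g\in C([0,1],\mathbb M_{2^\infty}\otimes\mathbb M_{3^\infty}):g(0)\in\mathbb M_{2^\infty}\otimes1,\ g(1)\in1\otimes\mathbb M_{3^\infty}\}.$$
The cone $C_0((0,1],\mathbb M_{2^\infty})$ embeds in this algebra by $g(t)=f(1-t)\otimes1$. By (1), $\phi|_{\mathcal Z}$ has nonzero kernel. Since $\mathcal Z$ is simple, $1_M=\phi(1)=0$.

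(3) Suppose $A$ is not of type I. We use two results, both proved in [LP].

* Glimm's theorem: there is a possibly nonunital C\*-subalgebra $A'\subseteq A$ with a surjection $\sigma\colon A'\to\mathbb M_{2^\infty}$.
* The mapping telescope of an increasing sequence of finite-dimensional C\*-algebras is projective: its $*$-homomorphisms lift through every surjection.

The telescope of $(A_n)$ is $T=\{f\in B_{\rm tel}:f(0)=0\}$. So there is $\psi\colon T\to A'$ with $\sigma(\psi(f))=f(1)$. Extend it to a unital map $\psi\colon B_{\rm tel}\to A$, and put $C=\psi(C[0,1])$.

Since $\sigma(\psi(h))=1$, the point $1$ belongs to $\operatorname{Spec}C\subseteq[0,1]$. Lemma 5.1, applied to the pullback of $\phi$, gives $\phi_C(1_{\{1\}})=0$. Thus $\phi_C$ is not injective. ∎

**Proof of Corollary B.** The identity of $\mathbb M_k$ is a compatible C\*-discretization. By Lemma 2.1(3), so is every finite-dimensional representation of $A$. Every such representation therefore factors through $\eta_A$.

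(1) A unital $\mathcal Z$-stable algebra contains $\mathcal Z$ unitally. A properly infinite algebra contains $\mathcal O_\infty$ unitally, and $\mathcal O_\infty$ is $\mathcal Z$-stable [JS]. Apply Theorem A(2).

(2) Elliott and Rørdam [ER] proved that $\mathcal Z$ embeds unitally in every nonzero unital C\*-algebra of real rank zero with no nonzero finite-dimensional quotient. Theorem A(2) gives one implication, and the opening remark gives the other.

(3) If $z\ne1$, repeated halving of projections gives a unital copy of $\mathbb M_{2^\infty}$ in $(1-z)A$. By Theorem A(1), $\eta_A(1-z)=0$. The algebra $zA$ is a product of algebras $\mathbb M_k(C(X_k))$, so its finite-dimensional representations separate points. Hence $\ker\eta_A=(1-z)A$.

Suppose $A$ has a faithful compatible C\*-discretization. Then $z=1$, and $A$ is a type I C\*-algebra by Theorem A(3). If the degrees $k$ were unbounded, $A$ would contain a possibly nonunital copy of $\prod_j\mathbb M_{2^j}$. That algebra has $\mathbb M_{2^\infty}$ as a subquotient, so it is not of type I. Thus $A$ is subhomogeneous. The converse is [HR, Theorem 3.5]. ∎

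## 6. Proofs of Theorems C and D

Both proofs use the following construction. Take finitely many compact metrizable spaces $X_i$ with Borel probability measures $\lambda_i$. Take also finitely many continuous measure-preserving maps $q\colon X_i\to X_j$ with $i\ne j$, which we call *arrows*. Put
$$H_0=\mathbb C\oplus\bigoplus_iL^2(\lambda_i),\qquad\Sigma=\{*\}\sqcup\bigsqcup_iX_i,$$
and let $\theta\colon C(\Sigma)\to B(H_0)$ be the representation by multiplication operators.

For an arrow $q\colon X_i\to X_j$, let $w_q$ be the partial isometry that sends $\xi\in L^2(\lambda_j)$ to $\xi\circ q\in L^2(\lambda_i)$ and vanishes on the other summands. Let $\mathcal A$ be the separable C\*-algebra generated by $K(H_0)$, the image of $\theta$, and all $w_q$. Let $p$ be the rank-one projection onto the summand $\mathbb C$.

**Lemma 6.1.** *For each compatible discretization $\phi$ of $\mathcal A$ in a ring $M$, there are additive maps $\mu_i\colon\ell^\infty(X_i)\to M$ such that*
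$$\mu_i(1)=\phi(p),\qquad\mu_i(f\circ q)=\mu_j(f)\quad\text{for every arrow }q\colon X_i\to X_j.$$
*For a C\*-discretization, these maps are linear and positive.*

*Proof.* Let $b_i$ be the rank-one partial isometry sending $1\in\mathbb C$ to the constant function $1\in L^2(\lambda_i)$. Extending functions by zero, put
$$\mu_i(f)=\phi(b_i^*)\,\widehat\theta(f)\,\phi(b_i).$$
These maps are additive, and they are linear and positive in the C\*-case. Since $b_i=\theta(1_{X_i})b_i$, we have
$$\phi(b_i^*)\,\widehat\theta(g)\,\phi(b_i)=\mu_i(g|_{X_i})\qquad\text{for all }g\in\ell^\infty(\Sigma).$$
In particular $\mu_i(1)=\phi(b_i^*b_i)=\phi(p)$.

Fix an arrow $q\colon X_i\to X_j$ and set $s=w_q+w_q^*$. Then $sb_j=b_i$ and $b_i^*s=b_j^*$. Let $r\colon\Sigma\to X_j\sqcup\{*\}$ equal $q$ on $X_i$, the identity on $X_j$, and $*$ elsewhere.

The image of $\theta\circ r^*$ commutes with $w_q$, hence with $s$. By Lemma 2.1, $a=\widehat\theta(f\circ r)$ commutes with $\phi(s)$ for every $f\in\ell^\infty(X_j)$. Therefore
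$$\mu_i(f\circ q)=\phi(b_i^*)\,a\,\phi(s)\,\phi(b_j)=\phi(b_i^*s)\,a\,\phi(b_j)=\mu_j(f).\qquad∎$$

**Proof of Theorem C.** Let $\Gamma=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle$, and let $X$ be its profinite completion with Haar measure. Since $\Gamma$ is residually finite, it acts freely on $X$ by left translation.

Apply the construction to two copies of $X$, with the four arrows $\mathrm{id},s_1,s_2,s_3$ from the first copy to the second. For any compatible discretization $\phi$ of $\mathcal A$, Lemma 6.1 gives an additive map $\mu=\mu_1=\mu_2$ with
$$\mu(1)=\phi(p),\qquad\mu(f\circ s_k)=\mu(f).$$

The edges $\{x,s_kx\}$ make each $\Gamma$-orbit a $3$-regular tree. Choose an end of each tree and orient all edges towards it. Every point then has exactly one outgoing edge. Let $S_k$ be the set of points $x$ whose outgoing edge is $\{x,s_kx\}$.

The three sets $S_k$ partition $X$. Each edge is outgoing for exactly one of its endpoints, so $1_{S_k}+1_{S_k}\circ s_k=1$. Consequently
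$$3\phi(p)=\sum_{k=1}^3 2\mu(1_{S_k})=2\phi(p),$$
and $\phi(p)=0$.

Now let $\phi'\colon B(H)\to M$ be a compatible discretization. Since $H_0$ is separable and $H$ is infinite-dimensional, we may identify $H$ with $H_0\otimes H$. Pulling back along $a\mapsto a\otimes1$ gives $\phi'(p\otimes1)=0$. The range of $p\otimes1$ is isomorphic to $H$, so $1=u^*(p\otimes1)u$ for some isometry $u$. Hence $1_M=0$. The last assertion of the theorem follows by another pullback. ∎

**Proof of Theorem D.** Apply the construction to the spaces $\mathbf X_x$ of the product system, with the products of the uniform measures. The arrows are the maps $\pi_{ev}$; write $w_{ev}$ for their partial isometries. By Lemma 6.1, Proposition 3.4 and Lemma 3.2, every compatible C\*-discretization of $\mathcal A$ annihilates $p\ne0$.

It remains to show that $\mathcal A$ is of type I. Let $P\in\mathcal A$ be the projection onto $\bigoplus_{v\in V}L^2(\lambda_v)$. Each $w_{ev}$ maps a summand indexed by $V$ to one indexed by $E$. So $P\mathcal AP$ is generated by $K(PH_0)$, the algebras $\theta(C(\mathbf X_v))$, and the operators
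$$w_{ev}^*\,\theta(f)\,w_{ev'},\qquad f\in C(\mathbf X_e),\quad v,v'\in N(e).$$

Any two distinct coordinates identify $\mathbf X_e$, topologically and as a measure space, with the product of the two coordinate spaces. If $v=v'$, the displayed operator is therefore multiplication by a continuous function on $\mathbf X_v$. If $v\neq v'$, it is the integral operator with continuous kernel $f$, which is compact.

Thus $P\mathcal AP$ is commutative modulo compact operators, and so is of type I. The closed ideal $I$ generated by $P$ is Morita equivalent to $P\mathcal AP$, so it is also of type I. It contains $K(H_0)$ and every $w_{ev}$, so $\mathcal A/I$ is commutative. Hence $\mathcal A$ is of type I. ∎

## 7. Concluding remarks

The proof for the CAR algebra uses only positivity and finitely many commutative subalgebras. It shows that their spectra carry no consistent family of finitely additive probability measures defined on all subsets. Every state gives a consistent family on the Borel subsets, so the labelling in Proposition 3.4 cannot be Borel. This fits with Kornell's positive results in the absence of choice.

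I do not know whether Corollary B(2) holds without real rank zero. Theorem A(2) does not decide this, because $\mathcal Z$ does not embed unitally in every simple infinite-dimensional C\*-algebra [DHTW].
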